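\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathscr C}
\newcommand{\cB}{\mathscr B}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Szeg\H{o} kernel asymptotics and optimal regularity]
{Szeg\H{o} kernel asymptotics and optimal regularity on Levi-flat CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_k$ be the Szeg\H{o} projection for the $k$-th power of a positive CR line bundle on a compact orientable Levi-flat CR manifold. We show that $\Pi_k$ has a full asymptotic expansion with no microlocal cut-off and no loss of derivatives, and that it preserves $\cC^\ell$ once $k$ exceeds a threshold of size $o(\ell^2/\log\ell)$. If the Levi foliation has trivial linear holonomy, the threshold is independent of $\ell$. For every other Levi foliation the bound $o(\ell^2/\log\ell)$ is optimal. For real analytic data the threshold is $O(\ell)$.
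\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The Kohn Laplacian of a Levi-flat CR manifold is elliptic along the leaves of the Levi foliation and gives no control across them. The regularity of CR sections of a positive line bundle $L$ is therefore a global question. Ohsawa and Sibony \cite{OS} showed that, on a compact manifold, the $\cC^\ell$ CR sections of $L^k$ give a projective embedding when $k$ is large in terms of $\ell$. Adachi \cite{Ad} showed that $\ell=\infty$ cannot be reached in general.

Hsiao and Marinescu \cite{HM} studied the Szeg\H{o} projection $\Pi_k$ of $L^k$. For each $\ell$ they found a number $N_\ell$ such that three statements hold for $k\geq N_\ell$ \cite[Theorems 1.1--1.3]{HM}. The projection maps $\cC^\infty$ to $\cC^\ell$. It agrees with an oscillatory integral up to a remainder $O(k^{-\infty}):\cC^\infty\to\cC^\ell$. Its composition with a microlocal cut-off has a kernel expansion in $\cC^\ell$. They give no bound for $N_\ell$, and we know of none in later work. The recent paper \cite{HY} treats CR manifolds of higher codimension and, in the absence of a group action, obtains scaling limits in the sense of distributions. Here we remove the loss of derivatives from the expansion and determine the optimal growth of $N_\ell$.

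Two lines of earlier work bear on the answer. For Bergman kernels of smooth positive metrics, Christ \cite{Ch03,Ch13} discovered that off-diagonal decay is governed by the scale $\sqrt{k\log k}$; see also \cite{HX}. For pseudoconvex domains, global regularity of the Bergman projection is related to holonomy in the boundary. Positive results are due to Boas--Straube \cite{BS} and Straube--Sucheston \cite{SS}, and negative ones, on worm domains, to Barrett \cite{Ba} and Christ \cite{Ch96}.

Our setting is that of \cite{HM}. Throughout, $X$ is a smooth compact orientable Levi-flat CR manifold of dimension $2d+1$, $d\geq1$, with a Hermitian metric and its volume form $dv_X$. The CR line bundle $L$ carries a smooth metric $h$ of positive curvature, and $\Pi_k$ is the orthogonal projection of $L^2(X,L^k)$ onto the kernel of $\db_b$. Put
\[
N_\ell(h)=\min\big\{N\in\N:\ \Pi_k\big(\cC^\infty(X,L^k)\big)\subset\cC^\ell(X,L^k)\text{ for all }k\geq N\big\}.
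\]

\begin{thm}\label{t:reg}
For every $A>0$ there is $k_A$ such that, for $k\geq k_A$, the projection $\Pi_k$ is bounded on $\cC^\ell(X,L^k)$ and on $H^s(X,L^k)$ for all $\ell\in\N_0$ and $s\in\R$ with
\[
\ell,\ |s|\leq A\sqrt{k\log k}.
\]
In particular $N_\ell(h)=o(\ell^2/\log\ell)$ as $\ell\to\infty$.
\end{thm}

By a \emph{chart} we mean an open set $D=\Omega\times I$, with $\Omega\subset\C^d$ a ball and $I$ an interval, in whose coordinates $(z,t)$ we have $\db_b=\db_z$. We assume that $D$ is relatively compact in a larger such set, on which $L$ has a CR frame $e_L$. Write $|e_L|_h^2=e^{-2\phi}$ and $dv_X=\rho\,d\lambda(z)\,dt$, where $\lambda$ is Lebesgue measure. We identify a function $f$ on $D$ with the section $fe^{k\phi}e_L^k$. Choose a smooth function $\Phi(z,w,t)$ whose Taylor series at $z=w$ is $\sum_\alpha\partial_z^\alpha\phi(w,t)(z-w)^\alpha/\alpha!$, and set
\begin{equation}\label{e:psi}
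\psi(z,w,t)=i\big(\phi(z,t)+\phi(w,t)-2\Phi(z,w,t)\big).
\end{equation}

\begin{thm}\label{t:exp}
In every chart there is a classical symbol
\[
b(z,w,t,k)\sim\sum_{j\geq0}k^{d-j}b_j(z,w,t),\qquad
b_0(z,z,t)=\Big(\frac2\pi\Big)^d\,\frac{\det(\phi_{z_i\ol z_j})}{\rho}(z,t),
\]
with $\im\psi\geq c|z-w|^2$ on $\supp b$ for some $c>0$, such that the operator
\[
S_kf(z,t)=\int e^{ik\psi(z,w,t)}\,b(z,w,t,k)\,f(w,t)\,\rho(w,t)\,d\lambda(w)
\]
has the following property. For all $\chi,\chi'\in\cC_0^\infty(D)$, $\ell\in\N_0$ and $s\in\Z$,
\[
\chi'(\Pi_k-S_k)\chi=O(k^{-\infty})\quad\text{in the operator norms }\cC^\ell\to\cC^\ell\text{ and }H^s\to H^s.
\]
The same estimates hold for $\chi'\Pi_k\chi$ if $\chi,\chi'\in\cC^\infty(X)$ have disjoint supports.
\end{thm}

Since $\delta(t-t')=\frac k{2\pi}\int e^{iku(t-t')}du$, the kernel of $S_k$ has the form given in \cite[Theorem 1.2]{HM}, with phase $\psi+u(t-t')$ and an amplitude independent of $u$. Let $\mathcal A_k$ be any properly supported family of smoothing operators on $D$ whose kernels and their derivatives grow polynomially in $k$. Then $\Pi_k\mathcal A_k$ has a $\cC^\ell$ kernel in the whole range of Theorem \ref{t:reg}, and for fixed $\ell$ this kernel equals that of $S_k\mathcal A_k$ up to $O(k^{-\infty})$ in $\cC^\ell$. This applies to the cut-offs of \cite[Theorem 1.3]{HM}.

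Whether Theorem \ref{t:reg} can be improved depends only on the foliation. We say that the \emph{linear holonomy is trivial} if the holonomy of every loop in a leaf has derivative $1$ at its base point. Let $\mathcal H$ be the space of smooth positively curved metrics on $L$. With the $\cC^\infty$ topology it is a Baire space.

\begin{thm}\label{t:opt}
\textup{(i)} Suppose that the linear holonomy is trivial. Then for every $h\in\mathcal H$ there is $k_0$ such that, for $k\geq k_0$, the projection $\Pi_k$ is bounded on all the spaces $\cC^\ell$ and $H^s$. Thus $N_\ell(h)\leq k_0$ for all $\ell$.

\textup{(ii)} Suppose that the linear holonomy is not trivial, and let $\varepsilon_\ell\to0$ be any sequence. Then every $h$ in a dense $G_\delta$ subset of $\mathcal H$ satisfies
\[
N_\ell(h)>\varepsilon_\ell\,\frac{\ell^2}{\log\ell}\qquad\text{for infinitely many }\ell.
\]
\end{thm}

Part (ii) holds for each given $X$, $dv_X$ and $L$. The lower bound is asserted along a subsequence only. It cannot hold for every metric, as the example in Section \ref{s:ex} shows. Real analytic metrics also behave better than generic ones.

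\begin{thm}\label{t:an}
If $X$, $L$, $h$ and the Hermitian metric of $X$ are real analytic, then $N_\ell(h)=O(\ell)$.
\end{thm}

Linear growth does occur. In Adachi's real analytic example the $\cC^\ell$ CR sections of $L^k$ form a finite dimensional space for $\ell\geq Ck$ \cite[Sections 4 and 5]{Ad}, while $\Pi_k(\cC^\infty)$ is infinite dimensional for large $k$ \cite[Theorem 1.1]{HM}.

The proofs rest on an operator $R$ which integrates along the leaves over distances of order $\sqrt{N\log k/k}$, fixes CR sections exactly, and differs from $\Pi_k$ by $O(k^{-N})$. Its construction refines the local reproducing kernels of \cite{BBS,HKSX}. The projection is then a power series in $R-R^2$, and transversal derivatives of the terms are controlled by the holonomy. The idea of iterating a parametrix of this range comes from \cite{Ch13}, where it is applied to the Green operator. For the lower bound we perturb $h$ by small bumps placed along a loop with contracting holonomy. On transversal derivatives of order $\ell$ the perturbation acts as a weighted shift. Following the strategy of \cite{Ch96}, we use an a priori estimate to pass from qualitative regularity to an inequality, which we then contradict.

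Section \ref{s:pre} contains the notation, a lemma on holonomy and the example. The operator $R$ is built in Section \ref{s:app}. Theorems \ref{t:reg}, \ref{t:opt}(i) and \ref{t:an} are proved in Section \ref{s:reg}, Theorem \ref{t:exp} in Section \ref{s:exp}, and Theorem \ref{t:opt}(ii) in Section \ref{s:opt}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and the spectral gap}
The norms of $\cC^\ell$ and $H^s$ are defined by a finite atlas, a partition of unity and the unitary identifications above. Two such identifications differ by a factor $e^{ik\vartheta}$ with $\vartheta$ real and smooth. A change of chart therefore costs at most a factor $O(k)$ for each derivative. The positive Hermitian form
\[
H_x(\zeta)=\sum_{i,j}\phi_{z_i\ol z_j}(x)\zeta_i\ol\zeta_j
\]
does not depend on the chart. We use it to measure lengths in the leaves.

By \cite[Theorem 5.2]{HM} there is $c>0$ such that, for large $k$,
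\begin{equation}\label{e:gap}
\|\db_b\alpha\|^2+\|\db_b^*\alpha\|^2\geq ck\|\alpha\|^2
\end{equation}
for all $L^k$-valued $(0,1)$-forms $\alpha$ in the domains of both operators. Unmarked norms are $L^2$ norms. Hence the Kohn Laplacian $\Box$ on $(0,1)$-forms is invertible, and for large $k$ and smooth $f$,
\begin{equation}\label{e:kohn}
\Pi_kf=f-\db_b^*\Box^{-1}\db_bf,\qquad \|f-\Pi_kf\|\leq\|\db_bf\|.
\end{equation}

\subsection{Holonomy}
Since $X$ is orientable, it carries a real vector field $T$ transversal to the leaves. In a chart, $T=\tau\partial_t$ modulo vectors tangent to the leaves, and we may assume $\tau>0$. The holonomy along a leafwise path $\gamma$ from $x$ to $y$ sends $T(x)$ to $J(\gamma)T(y)$ modulo such vectors, for some $J(\gamma)>0$. The function $J$ is multiplicative and homotopy invariant. Within a plaque, $J(\gamma)=\tau(x)/\tau(y)$. Therefore
\[
\Lambda(\varrho):=\sup\{|\log J(\gamma)|:\ \gamma\text{ has length}\leq\varrho\}\leq C_1\varrho .
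\]
The linear holonomy is trivial precisely when $J=1$ on all leafwise loops. The following closing argument is known in foliation dynamics; see Hurder--Langevin \cite[Section 5]{HL}.

\begin{lem}\label{l:hol}
If the linear holonomy is trivial, then $\Lambda(\varrho)=o(\varrho)$ as $\varrho\to\infty$.
\end{lem}

\begin{proof}
Choose a transversal in each chart of a finite atlas. Up to a bounded factor, $J(\gamma)$ is the derivative at a point $t_0$ of a composition $g_q\circ\dots\circ g_1$ of transition maps, where $q\leq C(1+\operatorname{length}\gamma)$. Put $t_l=g_l(t_{l-1})$ and $a_l=\log g_l'(t_{l-1})$. We may assume that $g_l$ is defined on a neighbourhood of $t_{l-1}$ of fixed size, on which $\log g'_l$ has $\cC^1$ norm at most $C$.

Suppose the conclusion fails. Reversing paths if necessary, we find $c>0$ and such compositions with $q$ arbitrarily large and $\sum a_l\leq-2cq$. Call $i<q$ good if $a_{i+1}+\dots+a_j\leq-c(j-i)$ for all $i<j\leq q$. The partial sums of $a_l+c$ go from $0$ to at most $-cq$ and drop by at most $C$ at each step. So there are at least $cq/C$ good indices (Pliss's lemma).

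Fix a small $\delta\leq c/2C$. If $i$ is good, induction on $j$ shows that $g_j\circ\dots\circ g_{i+1}$ is defined on $[t_i-\delta,t_i+\delta]$ and has derivative at most $e^{-c(j-i)/2}$ there. For large $q$, the pigeonhole principle gives good indices $i<j$ such that $t_i,t_j$ lie on the same transversal, $|t_i-t_j|\leq\delta/2$, and $e^{-c(j-i)/2}\leq1/2$. The composition then contracts this interval into itself. Its fixed point yields a loop with $J\leq1/2$, a contradiction.
\end{proof}

\subsection{Leafwise operators}
A \emph{leafwise operator} is a finite sum $E=\sum E_i$, where each $E_i$ is given in a chart by
\begin{equation}\label{e:lw}
E_if(z,t)=\int E_i(z,w,t)f(w,t)\rho(w,t)\,d\lambda(w)
\end{equation}
with a smooth compactly supported kernel. It has \emph{range} $r$ if the kernels vanish whenever the distance from $z$ to $w$ in the plaque exceeds $r$. For small $r$, such an operator has a single kernel $E(z,w,t)$ in each chart. Its adjoint has kernel $\ol{E(w,z,t)}$, and ranges add under composition. We write $|E|_\nu$ for the largest $\cC^\nu$ norm of the kernels in a fixed finite atlas.

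\begin{lem}\label{l:int}
Let $E=E_k$ be operators of the form \eqref{e:lw} with kernels supported in a fixed compact set. Suppose that $\|E\|=O(k^{-M})$ and $|E|_\nu=O(k^{B+\nu})$ for all $\nu$, where $M,B>0$. Then $|E|_\nu=O(k^{B+1+\nu-M/(4d+2)})$ for all $\nu$.
\end{lem}

\begin{proof}
By continuity in $t$, the operator induced on each plaque has norm at most $\|E\|$. Testing it on bump functions of radius $\delta$ centred at $w$ and $z$ gives $|E|_0\leq C(\delta^{-2d}\|E\|+\delta|E|_1)$. Take $\delta=k^{-M/(2d+1)}$ and use $|E|_\nu^2\leq C|E|_0|E|_{2\nu}$.
\end{proof}

\subsection{An example}\label{s:ex}
Let $g$ be an orientation preserving diffeomorphism of $S^1$ with a hyperbolic fixed point. Let $X$ be the quotient of $\C/\Z\times S^1$ by $(z,t)\mapsto(z+i,g(t))$. Its linear holonomy is not trivial. Let $L$ be the pull-back of the theta bundle of $\C/(\Z+i\Z)$, with weight $\phi=\pi y^2$ on $\C/\Z$, where $z=x+iy$. Take a metric on $X$ which is invariant under translations in $x$. The Bergman kernel of the cylinder $\C/\Z\times\{t\}$ for the lifted density $\rho(y,t)$ is
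\[
\sum_{j\in\Z}\frac{e_j(z)\ol{e_j(z')}}{c_j(t)},\qquad
e_j(z)=e^{2\pi ijx-\pi k(y+j/k)^2},\quad c_j(t)=\int_\R|e_j|^2\rho(y,t)\,dy .
\]
Each derivative of $\rho^{\pm1}$, and of the lift of a smooth section, grows at most exponentially in $|y|$. So each derivative of $1/c_j$ grows at most exponentially in $|j|$. For fixed $k$ and $0\leq y\leq1$, each derivative of the kernel is thus $O(e^{-cy'^2})$. Integration against it along the cylinders commutes with the deck transformations, and so defines a bounded self-adjoint operator on $L^2(X,L^k)$ which preserves $\cC^\infty$. This operator takes values in the CR sections, and it fixes them, as one sees by expanding in the $e_j$. Hence it is $\Pi_k$, and $N_\ell(h)=1$ for all $\ell$.

\section{The approximate Szeg\H{o} projector}\label{s:app}

In this section we construct the symbol $b$, correct the resulting kernel so that it reproduces CR sections exactly, and deduce a series for $\Pi_k$.

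\subsection{The local kernel}
Fix a chart and a base point $x=(w,t)$. The Taylor series of $\im\psi$ in $\zeta=z-w$ starts with $H_x(\zeta)$ and contains only monomials $\zeta^\alpha\ol\zeta{}^\beta$ with $\alpha\neq0$ and $\beta\neq0$. Choose a matrix $M_x$, smooth in $x$, with $2H_x(M_xu)=|u|^2$. Put
\[
\epsilon=k^{-1/2},\qquad z=w+\epsilon M_xu,\qquad d\lambda_0=\pi^{-d}e^{-|u|^2}d\lambda(u),
\]
and $c(x)=\pi^d\rho(x)|\det M_x|^2$. Then
\begin{equation}\label{e:W}
k^de^{-2k\im\psi}\rho(z,t)\,d\lambda(z)=c(x)\,W\,d\lambda_0,\qquad
W=e^{|u|^2-2k\im\psi}\,\frac{\rho(z,t)}{\rho(x)} .
\end{equation}
Expand $W\sim\sum\epsilon^jW_j$. Here $W_0=1$, and $W_j$ is a polynomial in $u,\ol u$ with coefficients smooth in $x$. By the form of $\im\psi$, every monomial $u^\alpha\ol u^\beta$ in $W_j$ satisfies $j-|\alpha|+|\beta|\in2\N_0$.

Let $P$ be the orthogonal projection of $L^2(\lambda_0)$ onto the entire functions. It sends $u^\alpha\ol u^\beta$ to a multiple of $u^{\alpha-\beta}$, and to zero unless $\alpha\geq\beta$. Define holomorphic polynomials by
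\begin{equation}\label{e:p}
p_0=1,\qquad p_j=-\sum_{i=1}^jP(W_ip_{j-i}).
\end{equation}
By induction, $p_j$ contains only monomials $u^\alpha$ with $j-|\alpha|\in2\N_0$. Substituting $u=\epsilon^{-1}M_x^{-1}\zeta$ in $c(x)^{-1}\sum\epsilon^jp_j(u)$ therefore gives a series $\sum k^{-j}\widehat b_j$, where each $\widehat b_j$ is a formal power series in $\zeta$ alone.

By Borel's lemma, choose smooth $b_j(z,w,t)$ with Taylor series $\widehat b_j$ at $z=w$, and then $b\sim\sum k^{d-j}b_j$. We take them supported in a small neighbourhood of $z=w$ on which $\im\psi\geq\frac12H_x(z-w)$. Note that $b_0(w,w,t)=1/c(x)$, which is the value stated in Theorem \ref{t:exp}. Put $K=e^{ik\psi}b$. Since $\db_z\Phi$ and $\db_zb_j$ vanish to infinite order at $z=w$,
\begin{equation}\label{e:dbK}
e^{-k\phi(z,t)}\db_z\big(e^{k\phi(z,t)}K\big)=e^{ik\psi}\big(2kb\,\db_z\Phi+\db_zb\big)=O(k^{-\infty}).
\end{equation}

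\begin{lem}\label{l:rep}
Let $N\in\N$, and let $x=(w,t)$ range over a compact subset of the chart. For large $k$ there is a smooth kernel $K'$, supported where $H_x(z-w)\leq N\log k/k$, such that
\begin{equation}\label{e:rep}
f(w)=\int f(z)\ol{K'(z,w,t)}\rho(z,t)\,d\lambda(z)
\end{equation}
whenever $e^{k\phi(\cdot,t)}f$ is holomorphic. Moreover $K'-K=O(k^{d-N/4})$, and the derivatives of order $\nu$ of $K$ and $K'$ are $O(k^{d+1+\nu})$.
\end{lem}

\begin{proof}
Write $O'$ for any term $O(k^{-N}(\log k)^C)$, with constants depending on $N$. Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put $\chi_k(u)=\chi_0(|u|^2/N\log k)$. Define $\psi'$ and $W'$ by \eqref{e:psi} and \eqref{e:W}, with $\Phi$ replaced by its Taylor polynomial of degree $2N+1$ in $z-w$. On $\supp\chi_k$, Taylor's formula gives
\begin{equation}\label{e:tay}
k(\psi'-\psi)=O',\quad W'=\sum_{j<2N}\epsilon^jW_j+O',\quad
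c(x)k^{-d}b=\sum_{j<2N}\epsilon^jp_j+O'.
\end{equation}

The polynomial $G=\sum_{j<2N}\epsilon^j\sum_{i=0}^jW_ip_{j-i}$ satisfies $PG=1$ by \eqref{e:p}. Hence
\[
\int u^\alpha\,\ol G\,\chi_k\,d\lambda_0=\delta_{\alpha0}+e_\alpha,\qquad e_\alpha=O'.
\]
By rotation invariance, $e_\alpha=0$ for $|\alpha|>\deg G$, and the monomials $u^\alpha$ are orthogonal for $\chi_k\,d\lambda_0$. So the polynomial
\[
G'=G-\sum_\alpha\ol{e_\alpha}\,\Big(\int|u^\alpha|^2\chi_k\,d\lambda_0\Big)^{-1}u^\alpha
\]
satisfies $\int g\,\ol{G'}\chi_k\,d\lambda_0=g(0)$ for every $g$ holomorphic on the ball $|u|^2<2N\log k$. Set
\[
K'=k^dc(x)^{-1}e^{ik\psi'}\chi_k\,G'/W'.
\]
A function $f$ as in the statement equals $ge^{ik\psi'}$, with $g$ holomorphic and $g=f$ at $z=w$. Thus \eqref{e:rep} follows from \eqref{e:W}.

By \eqref{e:tay}, on $\supp\chi_k$ we have $W'=1+o(1)$ and $G'/W'=\sum_{j<2N}\epsilon^jp_j+O'$. Hence $K'-\chi_kK=k^dO'$. Where $\chi_k\neq1$ we have $2kH_x(z-w)\geq N\log k$, so $K=O(k^{d-N/4})$ there. Finally, $e^{ik\psi'}/W'$ is bounded on $\supp\chi_k$ and has the form $a_0e^{ka_1}$, with $a_0>0$ and $a_1$ smooth and independent of $k$. The derivatives of $u$ in $(z,w,t)$ are $O(\sqrt k)$, and the coefficients of $G'$ have bounded derivatives in $x$. This gives the last assertion.
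\end{proof}

\subsection{A series for the Szeg\H{o} projection}

\begin{prop}\label{p:R}
There is a constant $C_0$, depending only on $d$, with the following property. For every $N\in\N$ and all large $k$ there is a self-adjoint leafwise operator $R$ such that, with $F=R-R^2$:
\begin{enumerate}
\item[(a)] $R$ and $F$ have range $r=C_0\sqrt{N\log k/k}$;
\item[(b)] $R\Pi_k=\Pi_k$ and $\|R-\Pi_k\|=O(k^{-N})$;
\item[(c)] for every $\nu$ we have $|F|_\nu=O(k^{\nu-N})$, and $R(z,w,t)-K(z,w,t)=O(k^{\nu-N})$ in $\cC^\nu$ on compact subsets of every chart.
\end{enumerate}
Moreover, with $c_j=\frac12\binom{2j}j\leq4^j$ and convergence in the $L^2$ operator norm,
\begin{equation}\label{e:ser}
\Pi_k=R+(2R-I)\sum_{j\geq1}c_jF^j .
\end{equation}
\end{prop}

\begin{proof}
Let $(\omega_i)$ be a partition of unity subordinate to a finite atlas. Let $K_i$ and $K'_i$ be the operators with the kernels constructed above in the $i$-th chart, where Lemma \ref{l:rep} is applied with an integer $N'>4d$. Put $S=\sum K_i\omega_i$ and $Q=\sum K_i'\omega_i$. Here we cut off $K_i\omega_i$ near the boundary of its chart, which changes it by $O(k^{-\infty})$.

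An $L^2$ CR section is holomorphic on almost every plaque. So \eqref{e:rep} gives $Q^*\Pi_k=\Pi_k$, that is, $\Pi_kQ=\Pi_k$. Consequently
\[
S-\Pi_k=(I-\Pi_k)S+\Pi_k(S-Q).
\]
The first term is $O(k^{-\infty})$ on $L^2$ by \eqref{e:kohn} and \eqref{e:dbK}. The second is $O(k^{d-N'/4})$. As $S$ does not depend on $N'$, we obtain
\[
\|S-\Pi_k\|=O(k^{-\infty}),\qquad\|Q-\Pi_k\|=O(k^{d-N'/4}).
\]
The first estimate holds for any atlas and partition of unity. Taking $\omega_1=1$ near $\supp\chi$, we get $\|\chi'(S_k-\Pi_k)\chi\|=O(k^{-\infty})$ for every chart $D$ and all $\chi,\chi'\in\cC_0^\infty(D)$.

Now set
\[
R=Q+Q^*-QQ^*=I-(I-Q)(I-Q^*).
\]
Then $R\Pi_k=\Pi_k$, and the $L^2$ norms of $R-\Pi_k$, $F$ and $\chi'(R-S_k)\chi$ are $O(k^{d-N'/4})$. For large $k$ the operator $Q$ has range $2\sqrt{N'\log k/k}$, so $R$ and $F$ have range $8\sqrt{N'\log k/k}$. Also $|R|_\nu+|F|_\nu=O(k^{4d+4+\nu})$. Apply Lemma \ref{l:int} to $\chi'F\chi$ and $\chi'(R-S_k)\chi$. If $N'=C(d)N$ with a large enough integer $C(d)$, this gives (a)--(c).

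By (b), $R$ is the identity on the range of $\Pi_k$, preserves its orthogonal complement, and has small norm there. So $2\Pi_k-I$ is the sign of $2R-I$. Since $(2R-I)^2=I-4F$, this sign is $(2R-I)(I-4F)^{-1/2}$. The binomial series gives \eqref{e:ser}.
\end{proof}

\section{Regularity of the Szeg\H{o} projection}\label{s:reg}

In this section we differentiate \eqref{e:ser} transversally. Fix a connection $\nabla$ on $L^k$. Let $\cB^\ell$ denote either $\cC^\ell$ or $H^\ell$, with norm $\|\cdot\|_\ell$. For a leafwise operator $E=\sum E_i$ put
\[
E^{(\ell)}=\sum\tau_i^\ell E_i\tau_i^{-\ell},
\]
where $\tau_i$ is the function $\tau$ of the $i$-th chart. Thus the kernel at $(x,y)$ is multiplied by $J^\ell$, evaluated on a path from $x$ to $y$ in the plaque. In the next lemma $k$ is fixed, and all constants may depend on $k$, $\ell$ and $E$.

\begin{lem}\label{l:com}
A leafwise operator $E$ is bounded on $\cB^\ell$, and for $\ell\geq1$,
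\begin{align}
\|\nabla_T^\ell Ef-E^{(\ell)}\nabla_T^\ell f\|_0&\leq C\|f\|_{\ell-1},\label{e:c1}\\
\|Ef\|_\ell&\leq C\big(\|\nabla_T^\ell f\|_0+\|f\|_{\ell-1}\big).\label{e:c2}
\end{align}
Suppose that for some $q>0$ and all $0\leq i\leq\ell$, the norm of $(E^{(i)})^j$ on $\cB^0$ is $O(q^j)$ as $j\to\infty$. Then the norm of $E^j$ on $\cB^\ell$ is $O(j^\ell q^j)$, and \eqref{e:c1} holds for $E^j$ and $(E^{(\ell)})^j$ with $C=O(j^\ell q^j)$.
\end{lem}

\begin{proof}
Differentiate \eqref{e:lw} at most $\ell$ times. Only $t$-derivatives fall on $f$. So every term is bounded by $C\|f\|_{\ell-1}$, except the one containing $\partial_t^\ell f$. In $\nabla_T^\ell E_if$ that term is $\tau_i^\ell E_i\partial_t^\ell f$. The operator $\partial_t^\ell-\tau_i^{-\ell}\nabla_T^\ell$ has order at most $\ell$, and each of its terms of order $\ell$ contains a leafwise derivative. Integrating this derivative by parts onto the kernel proves \eqref{e:c1} and \eqref{e:c2}.

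For the last assertion we use induction on $\ell$, the case $\ell=0$ being the hypothesis. With $\Delta=\nabla_T^\ell E-E^{(\ell)}\nabla_T^\ell$ we have
\[
\nabla_T^\ell E^j-(E^{(\ell)})^j\nabla_T^\ell=\sum_{i<j}(E^{(\ell)})^{j-1-i}\Delta E^i.
\]
By \eqref{e:c1} and the inductive hypothesis, this has norm $O(j^\ell q^j)$ from $\cB^{\ell-1}$ to $\cB^0$. Now apply \eqref{e:c2} to $E(E^jf)$.
\end{proof}

Let $R$, $F$ and $r$ be as in Proposition \ref{p:R}. In the iterated integral for $(F^{(i)})^j$, the holonomy factors multiply to $J(\gamma)^i$, where $\gamma$ has length at most $jr$. Schur's test therefore gives, on $\cC^0$ and on $L^2$,
\begin{equation}\label{e:Fj}
\|(F^{(i)})^j\|_{\cB^0\to\cB^0}\leq(C_Nk^{-N})^j\,e^{\ell\Lambda(jr)},\qquad0\leq i\leq\ell .
\end{equation}
The constant $C_N$ does not depend on $k$, $j$ or $\ell$.

\begin{prop}\label{p:reg}
Let $A>0$, and choose $N>2d$ with $C_0C_1A\sqrt N\leq N/4$. For large $k$ and all $\ell\leq A\sqrt{k\log k}$, the projection $\Pi_k$ is bounded on $\cB^\ell$, and
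\begin{equation}\label{e:tw}
\Pi_k^{(\ell)}:=R^{(\ell)}+(2R^{(\ell)}-I)\sum_{j\geq1}c_j(F^{(\ell)})^j
\end{equation}
is bounded on $\cB^0$. Moreover \eqref{e:c1} and \eqref{e:c2} hold with $\Pi_k$ and $\Pi_k^{(\ell)}$ in place of $E$ and $E^{(\ell)}$.
\end{prop}

\begin{proof}
By the choice of $N$,
\begin{equation}\label{e:J}
e^{\ell\Lambda(jr)}\leq e^{C_1\ell jr}\leq k^{jN/4}.
\end{equation}
So for large $k$, \eqref{e:Fj} shows that Lemma \ref{l:com} applies to $F$ with $q=1/8$. Since $c_j\leq4^j$, the series \eqref{e:ser} converges on $\cB^\ell$, the series \eqref{e:tw} converges on $\cB^0$, and \eqref{e:c1} can be summed. For \eqref{e:c2}, write $\Pi_kf=R(\Pi_kf)$ and combine \eqref{e:c2} for $R$ with \eqref{e:c1} for $\Pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Apply Proposition \ref{p:reg} with $2A$ in place of $A$. Real and negative $s$ follow by interpolation and duality. Finally, let $\varepsilon>0$. If $\ell$ is large and $k\geq\varepsilon\ell^2/\log\ell$, then $k\log k\geq\varepsilon\ell^2$. Taking $A=\varepsilon^{-1/2}$ gives $N_\ell(h)\leq\varepsilon\ell^2/\log\ell+1$ for large $\ell$.
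\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}(i)]
Take $N=1$. Choose $k_0$ so that, for $k\geq k_0$, \eqref{e:ser} holds and $C_Nk^{-N}\leq1/16$ in \eqref{e:Fj}. Fix such a $k$ and any $\ell$. By Lemma \ref{l:hol}, $e^{\ell\Lambda(jr)}=O(2^j)$. Hence Lemma \ref{l:com} again applies with $q=1/8$, and \eqref{e:ser} converges on $\cB^\ell$. Interpolation and duality finish the proof.
\end{proof}

For real analytic data we use the following local estimate of Christ \cite[Lemma 7]{Ch13}; see also \cite{HX}. Let $B'\Subset B$ be balls in $\C^d$. Let $B$ carry a real analytic Hermitian metric and a real analytic strictly plurisubharmonic function $\varphi$. For large $k$, every $(0,1)$-form $\alpha$ annihilated by the Kodaira Laplacian of the weight $e^{-2k\varphi}$ satisfies
\begin{equation}\label{e:chr}
\sup_{B'}|e^{-k\varphi}\alpha|\leq e^{-ck}\|e^{-k\varphi}\alpha\|_{L^2(B)},\qquad c>0.
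\end{equation}
The estimate is uniform over data which are uniformly analytic and uniformly positive.

\begin{proof}[Proof of Theorem \ref{t:an}]
Take a finite real analytic atlas $(D_i)$, a subordinate smooth partition of unity $(\omega_i)$, and $\omega_i'\in\cC_0^\infty(D_i)$ equal to $1$ near $\supp\omega_i$. On each plaque, $\Box$ is the Kodaira Laplacian for $\varphi=\phi-\frac1{2k}\log(\rho/\rho_0)$, where $\rho_0\,d\lambda$ is the volume form of the plaque. These data are uniformly analytic and uniformly positive for large $k$.

By continuity in $t$, \eqref{e:gap} holds for compactly supported forms on each plaque. So the Dirichlet problems for $\Box$ on the plaques of $D_i$ have inverses of norm at most $1$, depending smoothly on $t$. They form an operator $G_i:H^\ell_{\rm comp}(D_i)\to H^\ell_{\rm loc}(D_i)$ whose kernel is smooth in $(z,w,t)$ for $z\neq w$. With $G=\sum\omega_i'G_i\omega_i$ we have
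\[
\Box G=I-E,\qquad E=\sum E_i,\quad E_i=-[\Box,\omega'_i]G_i\omega_i .
\]
The coefficients of the commutator vanish near $\supp\omega_i$. Hence $E$ is a leafwise operator on forms. By \eqref{e:chr} and interior elliptic estimates, which cost a power of $k$, we have $\|E_i\|\leq e^{-ck}$ for some $c>0$. Thus $\|E^{(j)}\|\leq Ce^{Cj-ck}\leq1/2$ for $j\leq c'k$ and large $k$.

Lemma \ref{l:com} holds for forms with the same proof. It shows that $\Box^{-1}=G\sum_{j\geq0}E^j$ preserves $H^\ell$ for $2\leq\ell\leq c'k$. By \eqref{e:kohn}, $\Pi_k$ then maps $\cC^\infty$ into $H^{\ell-1}\subset\cC^{\ell-d-2}$.
\end{proof}

\section{Asymptotic expansion of the Szeg\H{o} kernel}\label{s:exp}

We now keep $\ell$ fixed and use the freedom in the choice of $N$.

\begin{proof}[Proof of Theorem \ref{t:exp}]
Consider the spaces $\cC^\ell$ and $H^s$ with $s\in\Z$, $|s|\leq\ell$. On each of them, the norm of a leafwise operator $E$ of small range is at most $|E|_\ell$ times a fixed power of $k$. This follows by differentiating \eqref{e:lw}, and for $s<0$ by passing to the adjoint. By Proposition \ref{p:R}(c) there is thus an exponent $B$, independent of $N$, such that on these spaces
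\[
R=O(k^B),\qquad F=O(k^{B-N}),\qquad\chi'(R-S_k)\chi=O(k^{B-N}).
\]
For $N>B$, the series \eqref{e:ser} gives $\Pi_k-R=O(k^{2B-N})$. The operator $\chi'(\Pi_k-S_k)\chi$ does not depend on $N$, so it is $O(k^{-\infty})$. If $\chi$ and $\chi'$ have disjoint supports, then $\chi'R\chi=0$ for large $k$, and the last assertion follows in the same way.
\end{proof}

\section{Optimality of the threshold}\label{s:opt}

In this section the linear holonomy is not trivial. We deduce Theorem \ref{t:opt}(ii) from the following perturbation result.

\begin{prop}\label{p:bad}
Let $h\in\mathcal H$ and $a>4d$. There are a constant $C_a>0$, integers $\ell=\ell(k)\sim C_a\sqrt{k\log k}$, and real functions $V_k\in\cC^\infty(X)$ with
\begin{equation}\label{e:V}
\|V_k\|_{\cC^\nu}=O(k^{3d+2\nu-a})\quad\text{for all }\nu,
\end{equation}
such that the following holds for each large $k$. If $V\in\cC^\infty(X,\R)$ is close enough to $V_k$ in $\cC^0$, then the Szeg\H{o} projection of the metric $(1+V)h^k$ on $L^k$ does not map $\cC^\infty$ into $\cC^\ell$.
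\end{prop}

\subsection{The perturbation}
The first homology group of a leaf is generated by embedded circles. So there is a smoothly embedded leafwise loop $\gamma:\R/\Z\to X$ with $J(\gamma)=e^{-\kappa}<1$. We parametrize it so that $H(\dot\gamma)=c$ is constant. Multiplying $T$ by a positive function, we arrange that $J(\gamma|_{[s,s']})=e^{-\kappa(s'-s)}$. The map $\iota(s,\theta)=\exp(\theta T)\gamma(s)$ embeds a thin annulus transversally to the leaves. The leaves cut it along the trajectories of a smooth vector field
\[
Y=\partial_s+\big(-\kappa\theta+O(\theta^2)\big)\partial_\theta .
\]
Set
\[
m=\Big\lfloor\sqrt{\frac{ck}{a\log k}}\Big\rfloor,\qquad\mu=\frac{ck}{m^2},\qquad
\ell=\Big\lfloor\frac{2\mu m}\kappa\Big\rfloor .
\]
Then $\mu\geq a\log k$, $\mu\sim a\log k$, $\ell\sim\frac2\kappa\sqrt{ack\log k}$, and $\ell\kappa/m=2\mu+o(1)$. Fix $A>\frac2\kappa\sqrt{ac}$, and let $N$ and $\Pi_k^{(\ell)}$ be as in Proposition \ref{p:reg}. Note that $mr$ is bounded.

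Let $\sigma$ be the time $1/m$ flow of $Y$, and put
\[
Z=\{\iota(j/m,\theta):j\in\Z,\ |\theta|\leq2/k\},\qquad
Z_0=\{\iota(j/m,\theta):j\in\Z,\ |\theta|\leq1/k\}.
\]
Both sets consist of $m$ transversal arcs, and for large $k$ both are mapped injectively into themselves by $\sigma$. For $p\in Z$ let $n(p)$ be the least $i\geq0$ with $\sigma^ip\in Z_0$. Then $n(p)\leq Cm$.

Suppose that $p,p'\in Z$ are joined by a leafwise path of length $\varrho$. Since the annulus is embedded and transversal, there are $\varrho_0,C>0$, independent of $k$, such that
\begin{equation}\label{e:near}
\varrho\leq\varrho_0\quad\Longrightarrow\quad p'=\sigma^ip\ \text{ with }|i|\leq Cm\varrho .
\end{equation}
Together with $n\leq Cm$, this gives for every $\varrho$
\begin{equation}\label{e:lip}
|n(p)-n(p')|\leq Cm\varrho .
\end{equation}

To each arc we assign a chart of a fixed finite atlas which contains a neighbourhood of it of fixed size. We use the same chart for the arcs $j=0$ and $j=1$. For $p=(w,t)\in Z$ let
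\[
B_p=\{(z,t):|z-w|\leq k^{-2}\},\qquad U=\bigcup_{p\in Z}B_p .
\]
These balls are pairwise disjoint. Sections over $B_p$ are read in the chart assigned to $p$. Fix a smooth $\eta\geq0$ of integral $1$ supported in the unit ball of $\C^d$. Put $\eta_p(z)=k^{4d}\eta(k^2(z-w))$ and $\langle v\rangle_p=\int_{B_p}v\,\eta_p\,d\lambda$. With $\chi_0$ as in the proof of Lemma \ref{l:rep}, define $V_k=0$ off $U$ and
\[
V_k=\frac{4e^{-\mu}\chi_0(k|\theta|)}{k^d\,b_0(w,w,t)\,\rho(p)}\;\eta_p
\quad\text{on }B_p,\qquad p=(w,t)=\iota(j/m,\theta).
\]
This function is smooth and satisfies \eqref{e:V}. In particular $0\leq V_k\leq1$ for large $k$.

\subsection{Reduction to a weighted shift}
Let $M_k$ be the norm of $\Pi_k^{(\ell)}$ on $\cC^0$. Define a weight by $g=16^{n(p)}$ on $B_p$ and $g=k^{-1}(1+M_k)^{-1}$ off $U$, and put $\|v\|_*=\sup_Xg|v|$. For fixed $k$ this norm is equivalent to the supremum norm.

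\begin{lem}\label{l:shift}
There is a smooth function $\beta$ on $Z$ with $|\beta|=4\chi_0(k|\theta|)$ and the following property. Define $\cW v=\beta(p)\langle v\rangle_p$ on $B_{\sigma p}$ for $p\in Z$, and $\cW v=0$ elsewhere. Then, as $k\to\infty$,
\[
\|\Pi_k^{(\ell)}(V_kv)-\cW v\|_*\leq o(1)\|v\|_*\qquad\text{for all }v\in\cC^0(X,L^k).
\]
\end{lem}

\begin{proof}
Off $U$ the estimate follows from the choice of $g$. So let $x\in B_{p'}$ with $p'\in Z$.

The $j$-th term of the series in \eqref{e:tw} involves points $y\in\supp V_k$ joined to $x$ by leafwise paths of length at most $(j+1)r$. By \eqref{e:J} and \eqref{e:lip}, such paths satisfy $J^\ell g(x)/g(y)\leq(Ck^{N/4})^{j+1}$. Since $|R|_0=O(k^d)$ and $|F|_0=O(k^{-N})$, this term contributes at most $k^d(Ck^{-N/2})^j\|v\|_*$. The sum over $j\geq1$ is $o(1)\|v\|_*$, because $N>2d$.

It remains to treat $R^{(\ell)}$. By the same bounds and Proposition \ref{p:R}(c), we may replace the kernel of $R$ by $K$ within distance $r$ of $x$. By \eqref{e:near}, the only balls $B_p$ that contribute have $p'=\sigma^ip$ with $|i|$ bounded independently of $k$. For $y\in B_p$ we have
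\[
k\im\psi(x,y)=\frac{cki^2}{m^2}+O\Big(\frac k{m^3}\Big)=\mu i^2+o(1),\qquad
\ell\log\frac{\tau(x)}{\tau(y)}=\frac{\ell\kappa i}m+o(1)=2\mu i+o(1).
\]
As the balls have radius $k^{-2}$, we also have $K(x,y)=K(p',p)(1+o(1))$, and the transition factors between charts are constant on $B_{p'}$ up to $o(1)$. By the definition of $V_k$, the contribution of $B_p$ is therefore a unimodular factor, depending smoothly on $p$, times
\[
4\chi_0(k|\theta|)\,e^{-\mu(i-1)^2}\Big(\langle v\rangle_p+o(1)\sup_{B_p}|v|\Big).
\]
The ratio $g(x)/g(y)$ is bounded here, and $\mu\to\infty$. So the terms with $i\neq1$ contribute $o(1)\|v\|_*$. The term $i=1$ defines $\beta$ and gives $\cW v$.
\end{proof}

\begin{lem}\label{l:max}
Let $v$ be continuous and $v'=v+\cW v$. Then $|\langle v\rangle_p|\leq\frac13\|v'\|_*$ for $p\in Z_0$, and $\|v\|_*\leq3\|v'\|_*$.
\end{lem}

\begin{proof}
Averaging gives
\begin{equation}\label{e:av}
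\langle v\rangle_{\sigma p}+\beta(p)\langle v\rangle_p=\langle v'\rangle_{\sigma p},\qquad p\in Z,
\end{equation}
and $\langle v\rangle_p=\langle v'\rangle_p$ for $p\notin\sigma(Z)$. Let $s_0$ and $s_1$ be the suprema of $16^{n(p)}|\langle v\rangle_p|$ over $Z_0$ and over $Z\setminus Z_0$. On $Z_0$ we have $|\beta|=4$, and $\sigma(Z_0)\subset Z_0$. Hence $4s_0\leq s_0+\|v'\|_*$. If $p\notin Z_0$, then $n(\sigma p)=n(p)-1$. A point outside $Z_0$ has no $\sigma$-preimage in $Z_0$, so $s_1\leq\frac14s_1+\|v'\|_*$. Thus $\|\cW v\|_*\leq\max(4s_0,s_1/4)\leq\frac43\|v'\|_*$, and both claims follow.
\end{proof}

\subsection{Failure of regularity}

\begin{proof}[Proof of Proposition \ref{p:bad}]
By \eqref{e:ser}, $\Pi_k$ has norm $O(k^d)$ on $\cC^0$. We use this together with \eqref{e:V} and Lemma \ref{l:shift}. For large $k$, and for $V$ in a small $\cC^0$ neighbourhood of $V_k$, we get $|V|\leq\frac12$ and
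\begin{equation}\label{e:small}
\|\Pi_k(Vv)\|_{\cC^0}\leq\tfrac12\|v\|_{\cC^0},\qquad
\|\Pi_k^{(\ell)}(Vv)-\cW v\|_*\leq\tfrac1{100}\|v\|_* .
\end{equation}
Fix such $k$ and $V$. From now on constants may depend on them. Let $\Pi'$ be the Szeg\H{o} projection of $(1+V)h^k$, and suppose that $\Pi'(\cC^\infty)\subset\cC^\ell$.

\emph{Step 1: an estimate without loss.} For a smooth section $f$ put
\[
u=f-\Pi'\Big(\frac{Vf}{1+V}\Big)\in\cC^\ell .
\]
By the definition of $\Pi'$ we have $\Pi_k(1+V)(\Pi'-I)=0$ and $\Pi_k\Pi'=\Pi'$. It follows that
\begin{equation}\label{e:eq}
u+\Pi_k(Vu)=f,\qquad\text{and so}\qquad\|u\|_{\cC^0}\leq2\|f\|_{\cC^0}.
\end{equation}
Let $v=\nabla_T^\ell u$. Differentiating \eqref{e:eq} by means of Proposition \ref{p:reg} gives
\begin{equation}\label{e:eqv}
\|v+\Pi_k^{(\ell)}(Vv)-\nabla_T^\ell f\|_*\leq C\|u\|_{\cC^{\ell-1}}.
\end{equation}
By Lemma \ref{l:max} and \eqref{e:small},
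\begin{equation}\label{e:v}
\|v\|_*\leq4\|\nabla_T^\ell f\|_*+C\|u\|_{\cC^{\ell-1}}.
\end{equation}
Apply \eqref{e:c2} to $\Pi_k(Vu)$ in \eqref{e:eq}. This yields $\|u\|_{\cC^\ell}\leq C(\|f\|_{\cC^\ell}+\|u\|_{\cC^{\ell-1}})$. Interpolating the last norm between $\cC^0$ and $\cC^\ell$, and using \eqref{e:eq}, we conclude that
\begin{equation}\label{e:exact}
\|u\|_{\cC^\ell}\leq C\|f\|_{\cC^\ell}.
\end{equation}

\emph{Step 2: oscillating data.} We work in the chart of the arcs $j=0,1$. Choose a smooth function $0\leq\omega\leq1$ equal to $1$ near $B_{\gamma(1/m)}$. We take its support within distance $1/k$ of $\gamma(1/m)$, and disjoint from the balls $B_p$ with $p\notin Z_0$. Let
\[
f=(i\xi\tau)^{-\ell}e^{i\xi t}\omega,\qquad\xi\to+\infty .
\]
Then $f$ is bounded in $\cC^\ell$, tends to $0$ in $\cC^0$, and $\nabla_T^\ell f=e^{i\xi t}\omega+O(1/\xi)$. By \eqref{e:eq}, \eqref{e:exact} and interpolation, $u\to0$ in $\cC^{\ell-1}$. Since $g\leq1$ on $\supp\omega$, \eqref{e:v} gives $\|v\|_*\leq5$ for large $\xi$. By \eqref{e:small} and \eqref{e:eqv}, the section $v'=v+\cW v$ then satisfies
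\[
\|v'-e^{i\xi t}\omega\|_*\leq\tfrac1{10}.
\]
Lemma \ref{l:max} gives $|\langle v\rangle_p|\leq\frac{11}{30}$ on $Z_0$.

Parametrize the arc $j=0$ by the coordinate $t$, as $p=p(t)$. Let $I_0$ be a small interval around the parameter of $\gamma(0)$, so that $p(t)\in Z_0$ and $\omega=1$ on $B_{\sigma p(t)}$ for $t\in I_0$. The points $p(t)$ and $\sigma p(t)$ lie in the same plaque, so \eqref{e:av} gives
\[
\big|\beta(p(t))\langle v\rangle_{p(t)}-e^{i\xi t}\big|\leq\tfrac1{10}+\tfrac{11}{30}<\tfrac12,\qquad t\in I_0 .
\]
Take $\alpha\in\cC_0^\infty(I_0)$ with $\alpha\geq0$ and integral $1$. Then
\[
\frac12\leq\Big|\iint\alpha(t)\,\beta(p(t))\,\eta_{p(t)}(z)\,e^{-i\xi t}\,\nabla_T^\ell u\;d\lambda(z)\,dt\Big| .
\]
Integrate by parts $\ell$ times. By \eqref{e:eq} we have $|u|\leq2\xi^{-\ell}\sup_{\supp\omega}\tau^{-\ell}$. So every term tends to $0$ as $\xi\to\infty$, except the one in which all derivatives fall on $e^{-i\xi t}$. Since $|\beta|=4$, we obtain
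\[
\frac12\leq8\,\sup\Big\{\Big(\frac{\tau(x)}{\tau(y)}\Big)^\ell:\ x\in B_{p(t)},\ t\in I_0,\ y\in\supp\omega\Big\}.
\]
Here $x$ and $y$ lie within $C/k$ of $\gamma(0)$ and $\gamma(1/m)$ respectively, with $C$ independent of $k$. Also $\tau(\gamma(0))/\tau(\gamma(1/m))=e^{-\kappa/m}$ and $\ell/k\to0$. The right side is therefore $8e^{-2\mu+o(1)}$ as $k\to\infty$, independently of $V$. For large $k$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}(ii)]
For $j\geq2$, let $\mathcal O_j$ be the interior of the set of $h\in\mathcal H$ such that $N_\ell(h)>\varepsilon_\ell\ell^2/\log\ell$ for some $\ell\geq j$. By Baire's theorem it suffices to show that each $\mathcal O_j$ is dense.

Fix $h\in\mathcal H$ and $\nu\geq2$, and apply Proposition \ref{p:bad} with $a>4d+2\nu$. By \eqref{e:V}, the metrics $h_k=(1+V_k)^{1/k}h$ tend to $h$ in $\cC^\nu$. In particular they lie in $\mathcal H$ for large $k$. Every $h'$ in a neighbourhood of $h_k$ satisfies $N_\ell(h')>k$ for $\ell=\ell(k)$. Since $\ell\to\infty$ and $\ell^2/\log\ell\sim2C_a^2k$, we have $\ell\geq j$ and $k>\varepsilon_\ell\ell^2/\log\ell$ for large $k$. Thus $h_k\in\mathcal O_j$. As $\nu$ was arbitrary, $\mathcal O_j$ is dense.
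\end{proof}

\end{document}
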